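# The equational theory of the Weihrauch lattice: non-axiomatizability and decidable fragments

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pauly asked whether the quantifier-free theory of the Weihrauch degrees, with their usual operations, is finitely axiomatizable. We show that it is not: even the valid equations are not computably enumerable. On the positive side, we show that the equational theory of meet, join, parallel product, composition and iterated composition is decidable. Without the parallel product it is PSPACE-complete, as conjectured by Pradic.

## 1. Introduction

The Weihrauch degrees $\mathfrak W$ carry the lattice operations $\sqcap,\sqcup$, the parallel product $\times$ and its iteration ${}^*$, the composition $\star$ and its iteration ${}^\diamond$, the implication $\to$, and countable parallelization. Pauly [Pa, Open Question 2] asked whether the quantifier-free theory of this structure is finitely axiomatizable, and what happens for fragments of the signature.

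The best previous results are these.

* Neumann, Pauly and Pradic [NPP] showed that the equational theory of $(1,\sqcap,\sqcup,\times,{}^*)$ is decidable, and complete for the third level of the polynomial hierarchy.
* Pradic [Pr] showed that the equational theory of $(0,1,\sqcap,\sqcup,\star,{}^\diamond)$ is PSPACE-hard and in EXPTIME, and axiomatized it for partial degrees. She conjectured that it is in PSPACE. As next problems she proposed adding $\times$ and studying Horn theories.
* The full first-order theory of $\mathfrak W$ is undecidable [LMPSV]. That result uses quantifier alternation and does not address Pauly's question.

An inequality between terms is *valid* if it holds for all values of its variables. For terms containing $\to$, variables range over the nonzero degrees, which are closed under all the operations.

**Theorem A.** Each of the following sets is $\Pi^0_1$-hard, and hence not computably enumerable:

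1. the universal Horn sentences over $(\sqcup,\times,{}^*)$ that are true in $\mathfrak W$;
2. the valid inequalities over $(\sqcup,\times,{}^*,\to,{}^\diamond)$;
3. the valid inequalities over $(1,\sqcap,\sqcup,\times,{}^*,\to)$.

So no computably enumerable set of true axioms yields all valid equations of the Weihrauch lattice, and Pauly's question has a negative answer. The decidable theory of [NPP] loses axiomatizability as soon as one adds hypotheses or implication.

The answer does not depend on conventions about extreme degrees. In part 2 one may replace each variable $a$ by $1\sqcup a$ and let the variables range over all degrees. If a top element $\top$ is adjoined, one adds premises $a\ne\top$ to the sentences in part 1.

**Theorem B.** Validity of inequalities over $(0,1,\sqcap,\sqcup,\times,\star,{}^\diamond)$ is decidable.

**Theorem C.** Validity of inequalities over $(0,1,\sqcap,\sqcup,\star,{}^\diamond)$ is PSPACE-complete.

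In Theorem C the upper bound is new and the lower bound is from [Pr, §5.2]. We do not determine the exact complexity in Theorems A and B. We also do not decide the $\to$-free fragments that combine ${}^*$ with $\star$, or that contain countable parallelization.

**Credit for methods.** Section 3 uses zero tests by forking, from linear logic [LMSS], and the budget technique from reset nets and lossy counter machines [DFS, Ma]. Undecidability theorems for abstract residuated algebras, such as [Ku], do not transfer directly, because $\mathfrak W$ satisfies additional laws. The countermodels have to be built inside $\mathfrak W$. The use of Turing-independent reals as tokens follows [NPP, Pr]. The relation in Section 4 is in the style of Kripke–Joyal semantics.

## 2. Conventions

A *problem* $P$ has a set $\operatorname{dom}P\subseteq\mathbb N^{\mathbb N}$ of *instances*, and for each instance $x$ a nonempty set $P(x)\subseteq\mathbb N^{\mathbb N}$ of *solutions*. We write $P\le Q$ if there are computable $\Phi,\Psi$ such that, for every $x\in\operatorname{dom}P$, we have $\Phi(x)\in\operatorname{dom}Q$ and $\Psi(x,y)\in P(x)$ for all $y\in Q(\Phi(x))$.

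Finite objects and tuples are coded as reals. We write $k\cdot y$ for the value at $y$ of the partial continuous function with code $k$, and use $\lambda$-notation and the recursion theorem freely. For a set $Y$ of reals, put
$$P[Y]=\{(x,k): x\in\operatorname{dom}P\text{ and }k\cdot y\in Y\text{ for all }y\in P(x)\}.$$

The problem $0$ has no instances. The other operations are as follows [BP, Pr, We].

| Problem | Instances | Solutions |
|---|---|---|
| $1$ | $\bullet$ | $\bullet$ |
| $P_0\sqcup P_1$ | $(i,x)$ with $x\in\operatorname{dom}P_i$ | $(i,y)$ with $y\in P_i(x)$ |
| $P_0\sqcap P_1$ | $(x_0,x_1)$ with $x_i\in\operatorname{dom}P_i$ | $(i,y)$ with $y\in P_i(x_i)$ |
| $P_0\times P_1$ | $(x_0,x_1)$ with $x_i\in\operatorname{dom}P_i$ | $(y_0,y_1)$ with $y_i\in P_i(x_i)$ |
| $P^*$ | finite lists of instances | lists of their solutions |
| $P_1\star P_0$ | $(x,k)\in P_0[\operatorname{dom}P_1]$ | $(y,z)$ with $y\in P_0(x)$, $z\in P_1(k\cdot y)$ |
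| $P\to Q$, for $P\neq0$ | $x\in\operatorname{dom}Q$ | elements of $P[Q(x)]$ |

Thus $P\to Q$ is the least $R$ with $Q\le P\star R$. In particular, $Q\le P$ if and only if $(P\to Q)\le1$.

The instances of $P^\diamond$ are defined inductively. They are $\mathsf{stop}$, and the pairs $(x,k)$ such that $x\in\operatorname{dom}P$ and $k\cdot y$ is an instance for every $y\in P(x)$. We call $x$ the next *call*. A *run* is a list of solutions to successive calls, and the solutions of an instance are the runs leading to $\mathsf{stop}$. A code is an instance exactly when every run leads to $\mathsf{stop}$ or to a legal call, and there is no infinite run.

A countable family of reals is *independent* if no member is computable from the join of the others. The columns of a 1-generic real form such a family.

## 3. Proof of Theorem A

### 3.1 The coding

A counter machine $M$ has a finite set $Q$ of states, an initial state $q_0$ and a finite set $C$ of counters. Each state halts or carries one instruction, of one of two forms:

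* increment $c$ and go to $q'$;
* if $c=0$ go to $q'$, otherwise decrement $c$ and go to $q''$.

Start $M$ with all counters zero. Call $M$ *unbounded* if the sum of the counters is unbounded during its computation. This property is $\Pi^0_1$-hard: non-halting is $\Pi^0_1$-hard [Mi], and one can add a counter that is incremented after every step.

Let $D=C\cup\{f\}$, where $f$ stands for fuel. The elements of $D$ are our *counter variables*. The *control variables* are the states $q\in Q$, two more variables $b$ and $g$, and a variable $z_Z$ for each nonempty $Z\subseteq D$. The *rules* are the following inequalities.

* **(R1)** $q\times f\le q'\times c$, for each increment instruction.
* **(R2)** $q\times c\le q''\times f$ and $q\le q'\sqcup z_{\{c\}}$, for each test instruction.
* **(R3)** $q\le b\sqcup z_{\{f\}}$, for each $q\in Q$.
* **(R4)** $b\times c\le b\times f$ for each $c\in C$, and $b\times f\le q_0\sqcup z_C$.
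* **(R5)** $z_Z\times d\le z_Z$ for each $d\in D\setminus Z$, $\ z_Z\le g$, and $q_0\le g$.

List the rules as $l_i\le r_i$, and put
$$s=q_0\times f^*,\qquad H=\bigsqcup_i\,(r_i\to l_i).$$

**Lemma 3.1.** If $M$ is unbounded, then $(g\to s)\le H^\diamond$ is valid, and the rules imply $s\le g$ in $\mathfrak W$.

*Proof.* Given an instance of $s$, we conduct a dialogue with $H$. We hold one instance of a control variable and a finite pile of instances of each counter variable. We also hold a code that turns solutions of all these into a solution of the input.

To *apply* the rule $l_i\le r_i$, we assemble an instance of $l_i$ from what we hold and submit it to $r_i\to l_i$. The reply is an instance of $r_i$ and a code translating its solutions. We replace the submitted instances by the new ones and compose the codes. If $r_i$ is a join, the reply determines the new control variable.

We apply a rule containing "$\sqcup\, z_Z$" only when all piles in $Z$ are empty. If the reply selects $z_Z$, then (R5) lets us absorb all remaining piles and pass to $g$. We then hold only an instance of $g$ and a code, that is, a solution of $g\to s$. So assume that no reply selects a $z_Z$.

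Suppose the control is $q_0$, the fuel pile has size $n$, and the other piles are empty, as at the start. If $n=0$, apply $q_0\le g$ and stop. Otherwise simulate $M$ by (R1) and (R2), with the pile sizes as counter values. The total size of the piles remains $n$. Since $M$ is unbounded, the fuel pile eventually becomes empty. At the first such moment apply (R3). Then use (R4) to turn all piles into fuel, absorb one unit, and return to $q_0$. We are back in the initial situation, with $n-1$ in place of $n$.

The dialogue is computable and terminates for all replies, which proves the first claim. For the second, use reductions witnessing the rules in place of the calls to $H$. This works for arbitrary degrees, including $0$. ∎

### 3.2 The countermodel

**Lemma 3.2.** If $M$ is bounded, there are problems, each with a computable instance, that satisfy the rules and have $s\not\le g$.

*Proof.* Let $N$ exceed every counter sum in the computation of $M$. Let $\Omega=D\times\mathbb N$, and say that $(d,j)$ is a point *of type* $d$. Fix an independent family $(\kappa_\omega)_{\omega\in\Omega}$. For finite $O\subseteq\Omega$, let $\kappa^O$ be the join of the family with the columns in $O$ replaced by zeros.

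A counter variable $d$ has as instances the points $\omega$ of type $d$, with unique solution $\kappa_\omega$. A control variable has as instances certain finite sets $O\subseteq\Omega$, with unique solution $\kappa^O$. Let $n_c(O)$ be the number of points of type $c$ in $O$. The instances are:

* for $q\in Q$: all $O$ with $|O|>N$, and all $O$ with $|O|=N$ such that $(q,(n_c(O))_{c\in C})$ occurs in the computation of $M$;
* for $b$: all $O$ with $|O|>N$;
* for $z_Z$: all $O$ containing a point whose type is in $Z$;
* for $g$: all $O\ne\emptyset$.

One recipe gives a reduction for every rule. Start with the control instance $O$. If the left side also supplies a point $\omega$, delete $\omega$ from $O$ if it is there. If the right side contains a counter variable, add a point $\omega'$ of that type which is new and differs from $\omega$, and ask for $\kappa_{\omega'}$. Call the resulting set $O'$ and ask for $\kappa^{O'}$. If the right side is a join, choose $z_Z$ exactly when $O'$ is an instance of $z_Z$.

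The replies uniformly compute $\kappa^O$ and $\kappa_\omega$. It remains to check that $O'$ is a legal instance.

* In (R1) and the first rules of (R2) and (R4), we have $|O'|\ge|O|$, with equality only if $\omega\in O$. In that case, for (R1) and (R2), the numbers $n_c$ change exactly as in the next step of $M$.
* In the second rule of (R2), we choose $q'$ only when $n_c(O)=0$. This is again the next step of $M$.
* In (R3), we choose $b$ only when $O$ has no point of type $f$. Then $|O|=N$ would give a configuration of $M$ with counter sum $N$. Hence $|O|>N$.
* In the second rule of (R4), we have $|O'|\ge N$. We choose $q_0$ only when all $n_c(O')$ are zero, as in the initial configuration.
* The rules (R5) are immediate.

Now let $O$ consist of $N$ points of type $f$. The set $O$, together with the list of its points, is a computable instance of $s$ whose solution computes $\kappa^\emptyset$. By independence, no solution of any instance of $g$ computes $\kappa^\emptyset$. Hence $s\not\le g$. ∎

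### 3.3 Conclusion

*Part 1.* By the two lemmas, the Horn sentence "the rules imply $s\le g$" is true exactly when $M$ is unbounded.

*Part 2.* The inequality $(g\to s)\le H^\diamond$ is valid if $M$ is unbounded. In the countermodel we have $H\le1$, hence $H^\diamond\le1$, whereas $(g\to s)\not\le1$.

*Part 3.* Take new variables $\xi,\eta$, and put $\bar X=(1\sqcap\xi)\to1$ and $\bar Y=(1\sqcap\eta)\to1$. Up to equivalence, these problems have the single instance $\bullet$ and the solution sets $X=\operatorname{dom}\xi$ and $Y=\operatorname{dom}\eta$. Consider
$$\bar X\ \le\ (s\to\bar Y)\times\big((g\to\bar Y)\to\bar X\big)\times\big((H\to\bar X)\to\bar X\big).\tag{1}$$

Suppose $M$ is unbounded. A solution of the right side provides an instance $x$ of $s$ and codes of maps
$$k_1:s(x)\to Y,\qquad k_2:g[Y]\to X,\qquad k_3:H[X]\to X.$$
Apply Lemma 3.1 to $x$ to get an instance of $H^\diamond$. We define $R(\ell)$ for its runs $\ell$ by the recursion theorem. If $\ell$ leads to $\mathsf{stop}$, it yields an element of $g[s(x)]$, which $k_1$ and $k_2$ turn into an element $R(\ell)$ of $X$. If $\ell$ leads to the call $x_\ell$, put
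$$R(\ell)=k_3\cdot(x_\ell,\lambda y.R(\ell y)).$$
By well-founded induction, $R(\ell)\in X$ for every run. The value at the empty run proves (1).

Suppose $M$ is bounded. In the countermodel take $Y=\{\kappa^\emptyset\}$ and $X=g[Y]$. Then $X$ is nonempty and has no computable element. The first factor in (1) has a computable solution, by the last paragraph of Lemma 3.2. The second is equivalent to $\bar X\to\bar X$. The third is computable too, since $H\le 1$ gives
$$\bar X\le H\star(H\to\bar X)\le(H\to\bar X).$$
So (1) fails. This proves Theorem A. ∎

## 4. A finite criterion for validity

From now on, terms are built from variables and $0,1,\sqcap,\sqcup,\times,\star,{}^\diamond$. The constant $0$ is neutral for $\sqcup$ and absorbing for $\sqcap,\times,\star$, and $0^\diamond=1$. So every term simplifies to $0$ or to a $0$-free term. The inequality $0\le u$ is always valid. For $0$-free $t$, the inequality $t\le0$ fails when all variables are $1$.

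We may therefore assume that all terms are $0$-free. Fix the left-hand term $t$. "Subterm" means an occurrence of a subterm in $t$.

### 4.1 States and goals

A state records a partly solved instance of $t$. Formally, a *state* is a finite tree labelled by subterms, with root labelled $t$. Each node is *solved* or *open*, subject to the following conditions.

* A node labelled $1$ is a solved leaf.
* A node labelled by a variable is a leaf, called a *question*.
* A node $s_0\sqcup s_1$ has one child, labelled $s_0$ or $s_1$. It is solved iff the child is.
* A node $s_0\sqcap s_1$ or $s_0\times s_1$ has two children, labelled $s_0$ and $s_1$. It is solved iff at least one child is (for $\sqcap$), or iff both are (for $\times$).
* A node $s_1\star s_0$ has one *first child*, labelled $s_0$, and any number of *continuations*, labelled $s_1$. It has a continuation iff its first child is solved. It is solved iff some continuation is.
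* A node $s_0^\diamond$ has any number of children, labelled $s_0$. If it is open, then some child is open.

Several continuations are allowed because parallel computations may receive different solutions to the same question.

A *morphism* $h:\sigma\to\tau$ is a map on nodes that preserves the root, the labels and the parent relation, and sends solved nodes to solved nodes. It is *strict* if it sends open questions to open questions.

A *goal* on $\sigma$ is a set $X$ of morphisms with source $\sigma$ such that $h\in X$ implies $kh\in X$ whenever the composite is defined. For $h:\sigma\to\tau$, the set $h^*X=\{k:kh\in X\}$ is a goal on $\tau$. We use three kinds of goals:

* $\mathrm{Done}_\sigma$ consists of the morphisms whose target has a solved root.
* $\mathrm{Ans}_q$, for a question $q$, consists of the $h$ such that $h(q)$ is solved.
* $\mathrm{Prog}_\sigma$ is the union of the $\mathrm{Ans}_q$ over the open questions $q$. It consists of the non-strict morphisms.

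### 4.2 Forcing

The relation $\sigma\Vdash u:X$ says that one use of $u$ achieves $X$ from $\sigma$. It is defined by recursion on the term $u$.

* $\sigma\Vdash1:X$ iff $\mathrm{id}_\sigma\in X$.
* $\sigma\Vdash a:X$ iff $\mathrm{Ans}_q\subseteq X$ for some question $q$ labelled by an occurrence of $a$.
* $\sigma\Vdash u\sqcup v:X$ iff $\sigma\Vdash u:X$ or $\sigma\Vdash v:X$.
* $\sigma\Vdash u\sqcap v:X$ iff $\sigma\Vdash u:X$ and $\sigma\Vdash v:X$.
* $\sigma\Vdash u\times v:X$ iff there are goals $Y,Z$ with $\sigma\Vdash u:Y$, $\ \sigma\Vdash v:Z$ and $Y\cap Z\subseteq X$.
* $\sigma\Vdash v\star u:X$ iff $\sigma\Vdash u:[v]X$, where $[v]X=\{h:\sigma\to\tau\mid\tau\Vdash v:h^*X\}$.
* $\sigma\Vdash u^\diamond:X$ iff every $h:\sigma\to\tau$ satisfies $h\in X$ or $\tau\Vdash u:\mathrm{Prog}_\tau$.

The next lemma, applied to $v$, shows that $[v]X$ is a goal.

**Lemma 4.1.** If $\sigma\Vdash u:X$, $\ h:\sigma\to\tau$ and $h^*X\subseteq X'$, then $\tau\Vdash u:X'$. In particular, if $h$ is strict and $\sigma\Vdash u:\mathrm{Prog}_\sigma$, then $\tau\Vdash u:\mathrm{Prog}_\tau$.

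*Proof.* Induct on $u$, using the identities
$$h^*\mathrm{Ans}_q=\mathrm{Ans}_{h(q)},\qquad h^*(Y\cap Z)=h^*Y\cap h^*Z,\qquad h^*[v]X=[v]h^*X.$$
For $\diamond$, apply the hypothesis to the composites $kh$. The last claim holds because $h^*\mathrm{Prog}_\sigma\subseteq\mathrm{Prog}_\tau$ when $h$ is strict. ∎

**Lemma 4.2.** Each state has finitely many goals, and $\Vdash$ is decidable. It is also decidable whether $\sigma\Vdash u:\mathrm{Done}_\sigma$ holds for all states $\sigma$.

*Proof.* Given $h:\sigma\to\tau$, colour each node of $\tau$ by its label, its status and its preimage under $h$. Working up from the leaves, whenever two siblings have isomorphic coloured subtrees, delete one of these subtrees. Such subtrees contain no node in the image of $h$, because distinct nodes have disjoint preimages.

The result is a state $\tau'$, with a strict inclusion $\tau'\to\tau$ and a retraction $\tau\to\tau'$. So $h$ lies in the same goals as its corestriction $h':\sigma\to\tau'$. The depth of $\tau'$ is at most $|t|$, and siblings in $\tau'$ have non-isomorphic coloured subtrees. Hence its size is computably bounded in terms of $t$ and $\sigma$.

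A goal is therefore determined by which of these finitely many reduced morphisms it contains. The sets that arise are those closed upwards under factorization, so the goals can be listed. In the $\diamond$-clause it suffices to test reduced morphisms, by Lemma 4.1. Thus every clause can be evaluated.

For the last claim, reduce $\sigma$ in the same way, without the preimage colours. By Lemma 4.1 it suffices to test the finitely many reduced states. ∎

Theorem B now follows from the next result, which we prove in Sections 5 and 6.

**Theorem 4.3.** The inequality $t\le u$ is valid if and only if $\sigma\Vdash u:\mathrm{Done}_\sigma$ for every state $\sigma$.

## 5. Soundness

Fix problems for the variables. A *realized state* is a state in which every node carries an instance of its label, and every solved node carries a solution of that instance. We require the following.

* Children of $\sqcup$-, $\sqcap$- and $\times$-nodes, and first children of $\star$-nodes, carry the corresponding components of the parent's instance.
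* Each continuation of a $\star$-node with instance $(x,k)$ records a solution $y$ of $x$, and carries $k\cdot y$.
* Each child of a $\diamond$-node records a run of the parent's instance, and carries the call that follows this run.

**Unfolding.** Any instance of a subterm can be computably unfolded into such a tree, with all questions open. We use recursion on the subterm. At a $\star$-node, unfold the first component. If it comes out solved, use its solution to obtain and unfold a continuation. At a $\diamond$-node, start with the empty run and unfold the next call. As long as the resulting child is solved, extend the run by its solution and repeat. As there is no infinite run, this ends with an open child or with $\mathsf{stop}$. In the latter case the node is solved.

**Repair.** When further nodes receive solutions, we restore the conditions from the leaves upwards, passing solutions to parents. A $\star$-node whose first child has become solved, and which has no continuation, receives one by unfolding. If all children of an open $\diamond$-node have become solved, take a previously open child, extend its run by its solution, and resume unfolding from there.

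**Extensions.** For realized states, write $\sigma\trianglelefteq\tau$ if $\tau$ contains $\sigma$ with all its data, and every new child $\mu$ of a node $\nu$ of $\sigma$ satisfies the following.

* If $\nu$ is a $\star$-node, then the first child of $\nu$ is open in $\sigma$.
* If $\nu$ is a $\diamond$-node, then the run of $\mu$ properly extends the run of a sibling that is open in $\sigma$ and solved in $\tau$.

This relation is transitive. Answering an open question and repairing gives an extension.

Two extensions $\tau_1,\tau_2$ of $\sigma$ can be *merged*. Take their union over $\sigma$, keep one solution wherever both have one, and repair. At a $\diamond$-node of $\sigma$ that needs repair, resume from a child that is open in $\sigma$. The result $\tau$ extends $\sigma$, and the inclusions $\tau_i\to\tau$ are morphisms of the underlying states.

**Lemma 5.1.** There is no infinite chain $\sigma_0\trianglelefteq\sigma_1\trianglelefteq\cdots$ in which every step solves an open question.

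*Proof.* We show, by induction on the label, that in any chain the subtree at each node is eventually constant, statuses included. It suffices to show that the node acquires only finitely many children.

A $\star$-node acquires children only at the step where its first child becomes solved. At a $\diamond$-node, attach each new child to a sibling that became solved at that step and whose run it properly extends. A child becomes solved at most once, so it receives finitely many attachments. If there were infinitely many children, König's lemma would give an infinite run. ∎

**Lemma 5.2.** From a realized state $\sigma$ and a goal $X$ with $\sigma\Vdash u:X$, one can compute an instance of $u$. From any solution of it, one can then compute an extension $\sigma\trianglelefteq\tau$ whose inclusion lies in $X$.

*Proof.* Induct on $u$. The witnesses in the clauses can be found by Lemma 4.2. The cases $1$, $\sqcup$ and $\sqcap$ are immediate.

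For a variable, ask the instance carried by the witness $q$. If $q$ is already solved, take $\tau=\sigma$. Otherwise record the answer and repair.

For $u\times v$, run the procedures for $Y$ and $Z$ in parallel and merge their results. The inclusion lies in $Y\cap Z$.

For $v\star u$, run the procedure for $u$ and $[v]X$, obtaining an inclusion $\iota$. Then run the procedure for $v$ and $\iota^*X$.

For $u^\diamond$, start with $\tau=\sigma$. While the inclusion $\sigma\to\tau$ is not in $X$, we have $\tau\Vdash u:\mathrm{Prog}_\tau$, and we use the procedure for $u$ to extend $\tau$. By Lemma 5.1 there is no infinite run, so this defines an instance of $u^\diamond$. ∎

For the "if" direction of Theorem 4.3, unfold the given instance of $t$, apply Lemma 5.2 with the goal $\mathrm{Done}$, and output the solution at the root.

## 6. Completeness

An instance of $t$ must make its $\sqcup$- and $\diamond$-choices continuously. We would like to make some of these choices only after seeing how two parallel branches of a reduction have ended. To allow this, we store the choices in a script that is built by finite extension.

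### 6.1 Positions

We define three kinds of finite syntactic objects simultaneously.

* An *address* is a pair $(s,L)$, where $s$ is a subterm and $L$ is a finite list of formal solutions.
* An *answer* is a pair $(\alpha,n)$, where $\alpha$ is an address whose subterm is a variable, and $n\in\mathbb N$.
* A *formal solution* is an expression built like a solution in Section 2, with answers in place of the solutions of variables. It is tagged with the subterm it solves.

The *support* of an object is the set of answers occurring anywhere in it, including inside other answers.

A *script* is a finite or infinite sequence whose entries are blanks, answers, or assignments $\alpha\mapsto i$ with $i\in\{0,1\}$. Each address is assigned at most once.

Let $A$ be a finite set of answers and $\gamma$ a script. For $\alpha=(s,L)$, we define the children of $\alpha$ and a set $\mathrm{Sol}(\alpha)$ of formal solutions by recursion on $s$.

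* If $s=1$, there are no children and there is one formal solution.
* If $s$ is a variable, there are no children, and $\mathrm{Sol}(\alpha)$ consists of the answers in $A$ with address $\alpha$.
* If $s$ is $s_0\sqcap s_1$ or $s_0\times s_1$, the children are $(s_0,L)$ and $(s_1,L)$.
* If $s=s_0\sqcup s_1$, then $\alpha$ is a *choice point*. It has the child $(s_i,L)$ if $\gamma$ assigns $i$ to it.
* If $s=s_1\star s_0$, the children are $(s_0,L)$ and all $(s_1,Ly)$ with $y\in\mathrm{Sol}(s_0,L)$.
* If $s=s_0^\diamond$, the empty list is a *run*, and $(s,L\ell)$ is a *choice point* for each run $\ell$. If this point is assigned $0$, then $\ell\in\mathrm{Sol}(\alpha)$. If it is assigned $1$, then $(s_0,L\ell)$ is a child, and $\ell y$ is a run for each $y\in\mathrm{Sol}(s_0,L\ell)$.

For the binary operations, $\mathrm{Sol}(\alpha)$ is formed from the formal solutions of the children as in Section 2. Let $T(A,\gamma)$ be the tree generated from $(t,\emptyset)$. The tags ensure that parents are unique. A node is solved iff it has a formal solution.

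A *position* is a pair $p=(A,\gamma)$, with $\gamma$ finite, such that:

* every choice point of $T_p=T(A,\gamma)$ is assigned;
* every answer in $A$ occurs in $\gamma$ and has its address in $T_p$.

Then $T_p$ is a state. For the $\diamond$-condition, note that at an open $\diamond$-node a maximal run leads to an open child.

Write $(A,\gamma)\subseteq(A',\gamma')$ if $A\subseteq A'$ and $\gamma$ is an initial segment of $\gamma'$. Since all choice points of a position are already assigned, induction on subterms gives:

**Locality.** If $p=(A,\gamma)$ is a position and $p\subseteq(A',\gamma')$, then the nodes, choice points and formal solutions of $T_p$ are exactly those of $T(A',\gamma')$ whose support lies in $A$.

For positions $p=(A,\gamma)\subseteq p'=(A',\gamma')$, write $p\preceq p'$ if:

1. every answer that belongs to $A'$, or occurs in a new entry of $\gamma'$, either belongs to $A$ or does not occur in $\gamma$;
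2. no answer in $A'\setminus A$ has a solved node of $T_p$ as its address.

This relation is reflexive and transitive. If $p\preceq p'$, the inclusion $T_p\to T_{p'}$ is a morphism. Also $p\preceq(A,\gamma')$, and the latter position has tree $T_p$. We call a $\preceq$-extension with the same set of answers a *lengthening*.

**Lemma 6.1 (amalgamation).** Suppose
$$p=(A,\gamma)\preceq p_1=(A_1,\gamma_1),\qquad(A,\gamma_1)\preceq p_2=(A_2,\gamma_2).$$
Let $h_i:T_{p_i}\to\tau$ be morphisms that agree on $T_p$. Then there is $p'\succeq p$ with $p_1,p_2\subseteq p'$, and a strict morphism $T_{p'}\to\tau$ extending $h_1$ and $h_2$.

*Proof.* By condition 1, $A_1\cap A_2=A$. By locality, $T_{p_1}\cap T_{p_2}=T_p$, so $\varphi=h_1\cup h_2$ is a function. Call a node or choice point *old* if it belongs to $T_{p_1}$ or $T_{p_2}$.

Start from $(A_1\cup A_2,\gamma_2)$. We shall append assignments, and *fresh* answers, meaning answers that do not yet occur in the script. By locality, any node or choice point we meet that is not old involves either a fresh answer, or answers from both $A_1\setminus A$ and $A_2\setminus A$. By condition 1, no entry of $\gamma_2$ involves answers from both of these sets. So only old choice points are assigned in $\gamma_2$, and only old questions have answers in $A_1\cup A_2$.

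For a node $\alpha$ at which $\varphi$ is defined, the procedure $\mathrm{Fill}(\alpha)$ is given by recursion on the label.

* *Constant $1$.* Do nothing.
* *Variable.* If $\alpha$ is open and $\varphi(\alpha)$ is solved, add a fresh answer with address $\alpha$.
* *$\sqcup,\sqcap,\times$.* At an unassigned $\sqcup$-node, assign the side taken at $\varphi(\alpha)$. Map each unmapped child to the corresponding child of $\varphi(\alpha)$. Fill the children.
* *$\star$.* Map the first child if necessary, and fill it. Map each unmapped continuation to some continuation of $\varphi(\alpha)$. Fill all continuations.
* *$\diamond$.* Fill the old children. Then treat each run whose choice point is unassigned. If $\varphi(\alpha)$ is solved, assign $0$. Otherwise assign $1$, map the new child to an open child of $\varphi(\alpha)$, and fill it.

We claim that $\mathrm{Fill}(\alpha)$ terminates, that afterwards all choice points at and below $\alpha$ are assigned, and that $\varphi$ is then a strict morphism on the subtree at $\alpha$. This follows by induction on the label, given two observations.

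In the $\star$-case, if $\alpha$ has a continuation, then its first child is solved. So is the image of that child, and hence $\varphi(\alpha)$ has a continuation.

In the $\diamond$-case, a new child maps to an open node, so it stays open and creates no further runs. Thus only finitely many runs are treated. If $\alpha$ ends up solved, then $0$ was assigned either just now or at an old choice point. In both cases $\varphi(\alpha)$ is solved.

Filling the root gives $p'$. Conditions 1 and 2 hold because they hold for $p_1$ and $p_2$, and we gave fresh answers only to open questions. ∎

Call a position *full* if all its questions are solved.

**Corollary 6.2.**

1. Every morphism $T_p\to\tau$ extends to a strict morphism $T_{p'}\to\tau$ for some $p'\succeq p$.
2. Every position has a full $\preceq$-extension.
3. For every state $\sigma$, there are a position $p$ and a morphism $T_p\to\sigma$.

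*Proof.* For part 1, take $p_1=p_2=p$. For part 2, note that every state maps to one in which all nodes are solved: mark everything solved, and add entirely solved continuations where they are missing. Now apply part 1. For part 3, run $\mathrm{Fill}$ from the empty set of answers and the empty script. ∎

### 6.2 Worlds

A *world* is a pair $(B,\Gamma)$, where $\Gamma$ is an infinite script and $(B,\delta)$ is a full position for some initial segment $\delta$ of $\Gamma$. By locality, $T(B,\Gamma)=T(B,\delta)$.

Fix an independent family of *tokens* $\kappa_{e,o}$, where $e\in\mathbb N$ and $o$ is an answer or the symbol $\ast$. For an address or answer $\zeta$, let $\langle\zeta\rangle_e$ be the real that begins with a number coding $(e,\zeta)$ and then lists $\kappa_{e,\ast}$ and the $\kappa_{e,o}$ for $o$ in the support of $\zeta$.

Given $e$ and a world $(B,\Gamma)$, define a valuation $\rho_{e,B}$. The variable $a$ has the instances $\langle\alpha\rangle_e$, for the questions $\alpha$ of $T(B,\Gamma)$ labelled by occurrences of $a$. The solutions of $\langle\alpha\rangle_e$ are the $\langle o\rangle_e$ such that $o\in B$ has address $\alpha$.

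Next we define codes $I_\Gamma(\alpha)$, uniformly computably from $\Gamma$ and $\langle\alpha\rangle_e$. Let $\hat y$ denote the formal solution read off from an actual solution $y$.

* For the constant $1$ take $\bullet$, and for a variable take $\langle\alpha\rangle_e$.
* For $\sqcap$ and $\times$, take $(I_\Gamma(s_0,L),I_\Gamma(s_1,L))$.
* For $\sqcup$, search $\Gamma$ for the value $i$ assigned to $\alpha$, and take $(i,I_\Gamma(s_i,L))$.
* For $\star$, take $(I_\Gamma(s_0,L),\lambda y.I_\Gamma(s_1,L\hat y))$.
* For $s=s_0^\diamond$, search $\Gamma$ for the value assigned to $\alpha$. If it is $0$, take $\mathsf{stop}$. If it is $1$, take $(I_\Gamma(s_0,L),\lambda y.I_\Gamma(s,L\hat y))$.

By induction, for $\alpha\in T(B,\Gamma)$ the code $I_\Gamma(\alpha)$ is an instance under $\rho_{e,B}$. Its solutions are exactly the members of $\mathrm{Sol}(\alpha)$, with the answers at their leaves replaced by the corresponding reals $\langle o\rangle_e$. Put $I_\Gamma=I_\Gamma(t,\emptyset)$.

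We need one auxiliary valuation, in which empty solution sets are allowed. The operations of Section 2 still make sense in that setting. Obtain $\rho^+_{e,B}$ from $\rho_{e,B}$ by adding to every variable all the *foreign* instances $\langle\alpha\rangle_j$ with $j\ne e$, each with no solutions.

**Lemma 6.3.** If $t\le u$ is valid, there are $e$ and computable $\Phi,\Psi$ with the following property. In every world $(B,\Gamma)$, the real $\Phi(I_\Gamma)$ is an instance of $u$ under $\rho^+_{e,B}$, and $\Psi(I_\Gamma,y)$ solves $I_\Gamma$ for each of its solutions $y$.

*Proof.* Otherwise, choose for each $e$ a world $(B_e,\Gamma_e)$ in which the $e$-th pair of functionals fails, using the tokens with index $e$. Let $\rho$ be the union of the valuations $\rho_{e,B_e}$, whose domains are disjoint. It consists of ordinary problems. So for some $e$, the $e$-th pair witnesses $t\le u$ under $\rho$.

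The code $I_{\Gamma_e}$ is an instance under $\rho$, with the same solutions as under $\rho_{e,B_e}$. By induction on terms, every $\rho$-instance is a $\rho^+_{e,B_e}$-instance, and each of its $\rho^+_{e,B_e}$-solutions is a $\rho$-solution. Hence the $e$-th pair does not fail in $(B_e,\Gamma_e)$, a contradiction. ∎

Assume that $t\le u$ is valid and fix such $e,\Phi,\Psi$. We now drop the index $e$ and interpret terms in the world $(B,\Gamma)$ by $\rho^+_{e,B}$.

### 6.3 From reductions to forcing

Let $p=(A,\gamma)$ be a position. A *name at $p$* is a partial map $\Gamma\mapsto w(\Gamma)$ computed by a Turing functional from $\Gamma$, $\kappa_\ast$ and the $\kappa_o$ with $o\in A$.

A name $w$ is a *$v$-instance at $p$* if $w(\Gamma)$ is an instance of $v$ in every world $(B,\Gamma)\supseteq p$. We say that $p$ *solves* $w$ if there is a name $y$ at $p$ such that $y(\Gamma)$ solves $w(\Gamma)$ in every such world. Both properties persist to positions $p'\supseteq p$.

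Let $X_p(w)$ be the goal on $T_p$ generated by the inclusions $T_p\to T_{p'}$, where $p'\succeq p$ solves $w$. Lengthening $p$ can only shrink this goal.

A *test world* for $p$ is obtained from a full position $(B,\delta)\succeq p$ by padding $\delta$ with blanks. Its script $\Gamma$ is computable. It has two useful properties.

* By independence, the value of a name at $p$ computes no token other than $\kappa_\ast$ and the $\kappa_o$ with $o\in A$.
* Any finite part of $w(\Gamma)$ is fixed by a lengthening $(A,\Gamma{\restriction}m)$ of $p$.

**Lemma 6.4.** For every term $v$, if $w$ is a $v$-instance at $p$, then $T_p\Vdash v:X_p(w)$.

*Proof.* Induct on $v$. We may lengthen $p=(A,\gamma)$ at any time, since this keeps $T_p$ and shrinks the goal.

*Constant $1$.* The position $p$ itself solves $w$.

*Variable $a$.* In a test world, $w(\Gamma)$ cannot be foreign. So it equals $\langle\alpha\rangle$ for a question $\alpha$ labelled $a$ whose support lies in $A$. By locality, $\alpha\in T_p$. Lengthen $p$ to fix the first entry of $w$. Then $w$ has the value $\langle\alpha\rangle$ in every world containing $p$.

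Let $h\in\mathrm{Ans}_\alpha$. By Corollary 6.2(1), $h$ extends to a strict morphism on some $T_{p'}$ with $p'\succeq p$. Then $\alpha$ is solved in $T_{p'}$, so $p'$ solves $w$. Hence $\mathrm{Ans}_\alpha\subseteq X_p(w)$.

*Join.* Lengthen $p$ to fix the tag, and apply the induction hypothesis.

*Meet.* If $w=(w_0,w_1)$, then $X_p(w_i)\subseteq X_p(w)$ for both $i$. Apply the induction hypothesis to each component.

*Product.* Let $w=(w_1,w_2)$. There are finitely many goals on $T_p$, so we may lengthen $p$ until no further lengthening changes $X_p(w_2)$. By the induction hypothesis, it suffices to show
$$X_p(w_1)\cap X_p(w_2)\subseteq X_p(w).$$

Let $h$ lie in the intersection. It factors through $T_{p_1}$ for some $p_1=(A_1,\gamma_1)\succeq p$ that solves $w_1$. By the choice of $p$, we still have $h\in X_{(A,\gamma_1)}(w_2)$. So $h$ also factors through $T_{p_2}$ for some $p_2\succeq(A,\gamma_1)$ that solves $w_2$. By Lemma 6.1, $h$ factors through $T_{p'}$ for some $p'\succeq p$ containing both $p_1$ and $p_2$. This $p'$ solves $w$.

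*Composition $v_1\star v_0$.* Let $w=(x,k)$. Suppose that $p'\succeq p$ solves $x$ by a name $y$, and let $\iota:T_p\to T_{p'}$ be the inclusion. Then $k\cdot y$ is a $v_1$-instance at $p'$, and
$$X_{p'}(k\cdot y)\subseteq\iota^*X_p(w).$$
By the induction hypothesis for $v_1$, we get $\iota\in[v_1]X_p(w)$. Thus $X_p(x)\subseteq[v_1]X_p(w)$. Now apply the induction hypothesis for $v_0$.

*Iteration $v_0^\diamond$.* Let $h:T_p\to\tau$ with $\tau\nVdash v_0:\mathrm{Prog}_\tau$. We must show that $h\in X_p(w)$.

Extend $h$ to a strict morphism on $T=T_{p'}$, where $p'=(A',\gamma')\succeq p$. By Lemma 4.1,
$$T\nVdash v_0:\mathrm{Prog}_T.\tag{2}$$
Choose a full position $(B,\delta)\succeq p'$. Put $p_0=(A',\delta)$ and $w_0=w$. We construct successive lengthenings $p_n$ and $v_0^\diamond$-instances $w_n$ at $p_n$.

First lengthen $p_n$ to decide whether $w_n$ is $\mathsf{stop}$. If it is not, write $w_n=(x,k)$. By the induction hypothesis and (2), we have $X_{p_n}(x)\not\subseteq\mathrm{Prog}_T$. So some $p_{n+1}\succeq p_n$ solves $x$, by a name $y_n$, and has a strict inclusion $T\to T_{p_{n+1}}$.

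This $p_{n+1}$ has no new answers. Indeed, the address of a new answer of least syntactic size would have support in $A'$, and so would be a node of $T$. That node would be open in $T$, by condition 2, and solved in $T_{p_{n+1}}$. This contradicts strictness. So $p_{n+1}$ is a lengthening, and we put $w_{n+1}=k\cdot y_n$.

Suppose no $w_n$ is $\mathsf{stop}$. Let $\Gamma$ be the union of the scripts, padded with blanks if it is finite. Then $(B,\Gamma)$ is a world containing every $p_n$. In this world $y_0(\Gamma),y_1(\Gamma),\dots$ is an infinite run of the instance $w(\Gamma)$, which is impossible.

Hence some $w_n$ is $\mathsf{stop}$, and $p_n$ solves $w$ by $(y_0,\dots,y_{n-1})$. Since $p_n\succeq p$ and $h$ factors through $T_{p_n}=T$, we get $h\in X_p(w)$. ∎

**Proof of the "only if" direction of Theorem 4.3.** Given a state $\sigma$, choose a position $p$ and a morphism $T_p\to\sigma$. The name $w(\Gamma)=\Phi(I_\Gamma)$ is a $u$-instance at $p$, so $T_p\Vdash u:X_p(w)$.

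Suppose that $p'=(A',\gamma')$ solves $w$ by a name $y$. In a test world for $p'$, the real $\Psi(I_\Gamma,y(\Gamma))$ solves $I_\Gamma$ and is the value of a name at $p'$. The corresponding formal solution therefore has support in $A'$. By locality, the root of $T_{p'}$ is solved.

Thus $X_p(w)\subseteq\mathrm{Done}_{T_p}$, and Lemma 4.1 gives $\sigma\Vdash u:\mathrm{Done}_\sigma$. This proves Theorem 4.3 and Theorem B. ∎

## 7. Polynomial space

In this section all terms are $\times$-free.

**Lemma 7.1.** If $\sigma\Vdash u:X$ and $\mathrm{id}_\sigma\notin X$, then $\sigma\Vdash u:X\cap\mathrm{Prog}_\sigma$.

*Proof.* Write $P=\mathrm{Prog}_\sigma$. For $h\in P$ we have $h^*(X\cap P)=h^*X$. Hence
$$P\cap[v](X\cap P)=P\cap[v]X.\tag{3}$$

Induct on $u$. The cases $1,\sqcup,\sqcap$ are immediate. For a variable, the witnessing question must be open.

Consider $v\star u$. If $\mathrm{id}\in[v]X$, the induction hypothesis for $v$ gives $\mathrm{id}\in[v](X\cap P)$, so this goal contains every morphism from $\sigma$. Otherwise, use the induction hypothesis for $u$ together with (3).

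Consider $u^\diamond$. The clause at $h=\mathrm{id}$ gives $\sigma\Vdash u:P$. By Lemma 4.1, every strict $h:\sigma\to\tau$ then has $\tau\Vdash u:\mathrm{Prog}_\tau$. For non-strict $h$, membership in $X$ and in $X\cap P$ agree. ∎

The *profile* of a state $\sigma$ consists of three sets of subterms:

* $V(\sigma)$, the labels of its nodes;
* $S(\sigma)$, the labels of its solved nodes;
* $U(\sigma)$, the labels of its open questions.

Write $\sigma\sqsubseteq\tau$ if $V(\sigma)\subseteq V(\tau)$ and $S(\sigma)\subseteq S(\tau)$. This holds whenever there is a morphism $\sigma\to\tau$. Write $\sigma\sqsubseteq^+\tau$ if, in addition, $U(\sigma)\subseteq U(\tau)$.

**Lemma 7.2.** If $\sigma\sqsubseteq\tau$, there is a morphism $\sigma\to\tau'$ with $\tau'\sqsubseteq^+\tau$ that solves every question whose label is in $S(\tau)$.

*Proof.* Mark those questions solved, and restore the conditions on states from the leaves upwards. We maintain that every solved node has its label in $S(\tau)$.

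If a $\star$-node now lacks a required continuation, the label of its first child is in $S(\tau)$. So $\tau$ contains a subtree with the required label, and we attach a copy of it.

If an open $\diamond$-node now lacks an open child, look for an open node of $\tau$ with the same label. If there is one, attach a copy of the subtree at one of its open children. Otherwise the label is in $S(\tau)$, and we declare the node solved.

The invariant passes through $\sqcup$-, $\sqcap$- and $\star$-nodes, because each of these is solved by a single solved child with a suitable label, in $\tau$ as well. Finally, a question of $\sigma$ that remains open has its label in $V(\tau)\setminus S(\tau)$, hence in $U(\tau)$. ∎

Let $X$ be a $\sqsubseteq$-upward closed set of states. We regard it as the goal consisting of the morphisms with target in $X$. Examples are $\mathrm{Done}$ and the set $\mathrm{All}$ of all states. Write
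$$F(\sigma,u,X)\ \text{ for }\ \sigma\Vdash u:X,\qquad F^+(\sigma,u,X)\ \text{ for }\ \sigma\Vdash u:X\cap\mathrm{Prog}_\sigma.$$
Then $[v]X$ corresponds to the set $\{\tau:F(\tau,v,X)\}$.

**Lemma 7.3.** As predicates of $\sigma$, $F$ is $\sqsubseteq$-upward closed and $F^+$ is $\sqsubseteq^+$-upward closed. Both turn $\sqcup$ into "or" and $\sqcap$ into "and". In the other cases they satisfy the following recursion.

| Term | $F$ holds iff | $F^+$ holds iff |
|---|---|---|
| $1$ | $\sigma\in X$ | never |
| $a$ | for some occurrence $o\in V(\sigma)$ of $a$, every $\tau\sqsupseteq\sigma$ with $o\in S(\tau)$ is in $X$ | the same, with $o\in U(\sigma)$ |
| $v\star u$ | $F(\sigma,u,[v]X)$ | $F^+(\sigma,u,[v]X)$, or both $F^+(\sigma,v,X)$ and $F(\sigma,u,\mathrm{All})$ |
| $u^\diamond$ | every $\tau\sqsupseteq\sigma$ satisfies $\tau\in X$ or $F^+(\tau,u,\mathrm{All})$ | $F(\sigma,u^\diamond,X)$ and $F^+(\sigma,u,\mathrm{All})$ |

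*Proof.* Induct on the term. Upward closure follows from the recursion and the induction hypothesis, so it suffices to check the recursion. The cases $1,\sqcup,\sqcap$, and $F$ for $\star$, follow directly from the definitions.

*Variable.* The stated condition clearly suffices. Conversely, let $q$ be a witness with label $o$, and let $\tau\sqsupseteq\sigma$ have $o\in S(\tau)$. Lemma 7.2 gives a morphism in $\mathrm{Ans}_q$ with target $\tau'\sqsubseteq\tau$. So $\tau'\in X$, and hence $\tau\in X$. For $F^+$, note that $\mathrm{Ans}_q\subseteq\mathrm{Prog}_\sigma$ exactly when $q$ is open.

*$F^+$ for $\star$.* Put $Y=[v](X\cap\mathrm{Prog}_\sigma)$. If $F^+(\sigma,v,X)$ holds, then $Y$ contains the identity, and both sides say $F(\sigma,u,\mathrm{All})$. Otherwise $\mathrm{id}\notin Y$. Then Lemma 7.1 and (3) show that $\sigma\Vdash u:Y$ is equivalent to $F^+(\sigma,u,[v]X)$.

*$F$ for $\diamond$.* The stated condition clearly suffices. Conversely, given $\tau\sqsupseteq\sigma$, apply the $\diamond$-clause to the morphism $\sigma\to\tau'$ from Lemma 7.2. Either conclusion transfers from $\tau'$ to $\tau$, by the induction hypothesis.

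*$F^+$ for $\diamond$.* Necessity follows by taking $h=\mathrm{id}$ in the clause. For sufficiency, treat strict morphisms by Lemma 4.1, and non-strict ones by $F(\sigma,u^\diamond,X)$. ∎

**Lemma 7.4.** Every profile of a state is the profile of a state with at most $3|t|^3$ nodes.

*Proof.* In the given state, fix *essential children* for each node as follows.

* At $\sqcup$- and $\sqcap$-nodes, take all children.
* At a $\star$-node, take the first child and, if there are continuations, one of them, solved if possible.
* At an open $\diamond$-node, take one open child.

Choose at most $3|t|$ nodes witnessing the members of $V$, $S$ and $U$. With their ancestors, this gives at most $3|t|^2$ nodes. Close this set under essential children. The essential descendants of a node have distinct labels, so the size grows by a factor of at most $|t|$. With the original statuses, the result is a state with the same profile. ∎

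**Proof of Theorem C.** By Theorem 4.3, we must decide whether $F(\sigma,u,\mathrm{Done})$ holds for all $\sigma$. By Lemma 7.3, $F$ and $F^+$ depend only on the profile. By Lemma 7.4, every quantifier over states can therefore be restricted to states of polynomial size.

Evaluate the recursion depth first. Each set $X$ that occurs is stored symbolically, as $[v_1]\cdots[v_m]\mathrm{Done}$ or $[v_1]\cdots[v_m]\mathrm{All}$. Membership in $[v]X$ is tested by a recursive call to $F$. The total size of the current term and the $v_i$ decreases at least once in every two nested calls. So the recursion has depth $O(|u|)$, and each level uses polynomial space.

Thus validity is in PSPACE. It is PSPACE-hard by [Pr, §5.2]. ∎
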